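# A logarithmic hyperbolicity threshold for the Jensen polynomials of the Riemann xi-function

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Jensen polynomial $J^{d,n}$ of the Riemann xi-function has only real zeros whenever $n\ge 3\log d$. The best previous range was $n\gg_\varepsilon d^{1/2+\varepsilon}$. Asymptotically, the constant $3$ can be replaced by $(2\Theta-1)/8+o(1)$, where $\Theta$ is the upper limit of the real parts of the zeros of $\zeta$. We also prove a converse, of a kind asked for by Griffin, Ono, Rolen, Thorner, Tripp and Wagner: hyperbolicity of a single shifted Jensen polynomial excludes zeros of $\zeta$ from a rectangle. It follows that our asymptotic constant is exact under the Lindelöf hypothesis. Unconditionally, a threshold $o(\log d)$ would imply $\Theta\le 17/21$.

## 1. Introduction

Write $\xi(s)=H(s)\zeta(s)$, where $H(s)=\frac12s(s-1)\pi^{-s/2}\Gamma(s/2)$, and put

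$$F(w)=\xi\left(\tfrac12+\sqrt w\right)=\sum_{j\ge0}\frac{\gamma(j)}{j!}w^j,\qquad J^{d,n}(X)=\sum_{j=0}^d\binom dj\gamma(n+j)X^j .$$

The function $F$ is real entire of order $1/2$, and every $\gamma(j)$ is positive. A real polynomial is *hyperbolic* if all its zeros are real. Let $N(d)$ be the least integer $N\ge0$ such that $J^{d,n}$ is hyperbolic for all $n\ge N$. By the Jensen–Pólya criterion, the Riemann hypothesis is equivalent to $N(d)=0$ for all $d$.

### Previous results

- Griffin, Ono, Rolen and Zagier [5] proved that $N(d)$ is finite.
- Griffin, Ono, Rolen, Thorner, Tripp and Wagner [6] proved $N(d)\ll e^{d/2}$.
- Holland [8] proved that the zeros are real and simple when $n^3\log^2(n+2)\gg d^5$, and obtained a semicircle law in that range.
- Kim and Lee [11] proved $N(d)\ll_\varepsilon d^{1/2+\varepsilon}$. Ono [13] records this as the best known bound in October 2026.
- Chasse's criterion [2] and the computation of Platt and Trudgian [15] give $N(d)=0$ for $d\le9\cdot10^{24}$.

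In the third remark of their introduction, the authors of [6] ask for a converse, in which partial results on hyperbolicity would constrain the zeros of the derivatives of $\xi$, "or perhaps even $\xi(s)$ itself". They consider this highly unlikely unless hyperbolicity is known in all degrees. Farmer [4] argues that the shifted polynomials shed no light on the Riemann hypothesis.

### New results

**Theorem 1.** The polynomial $J^{d,n}$ is hyperbolic for all $d\ge1$ and all $n\ge3\log d$. Moreover, every zero of $F^{(n)}$ with $|w|\le\frac12e^{2n/5}$ is real.

With $\rho$ running over the zeros of $\zeta$, define

$$\Theta=\limsup_{\operatorname{Im}\rho\to\infty}\operatorname{Re}\rho\in[\tfrac12,1],\qquad \kappa=\limsup_{d\to\infty}\frac{N(d)}{\log d}.$$

**Theorem 2.** We have $\kappa\le(2\Theta-1)/8$. In particular, $N(d)\le(\frac18+o(1))\log d$.

The zero-free half-plane $\operatorname{Re}s>7/8$ of the recent preprint [14] (see also [12]) gives $\kappa\le3/32$. None of our proofs uses it.

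Let $\mu(\sigma)$ be the Lindelöf function, the infimum of the $c$ for which $\zeta(\sigma+it)\ll t^c$ as $t\to\infty$.

**Theorem 3 (converse).** Let $0<r<y\le\frac12$ and $B>2+\mu(\frac12+y)$, and suppose that

$$y-r-r\log(y/r)>2\mu(\tfrac12+r).\tag{1}$$

Then there is $t_0=t_0(r,y,B)$ with the following property. If $J^{d,n}$ is hyperbolic for one pair $(d,n)$, then $\zeta(\beta+it)\neq0$ whenever

$$\beta\ge\tfrac12+y,\qquad \max(t_0,e^{2n/r})\le t\le d^{1/B}.$$

Bourgain [1] proved $\mu(\frac12)\le\frac{13}{84}$. Since $\mu$ is nonincreasing and $(1+\log\frac{250}3)/250<\frac1{42}$, the values $y=\frac13$, $r=\frac1{250}$, $B=\frac{11}5$ are admissible unconditionally.

**Corollary 4.**

1. Under the Lindelöf hypothesis, $\kappa=(2\Theta-1)/8$.
2. Unconditionally, $N(d)=o(\log d)$ implies $\Theta\le\frac{17}{21}$, and $\kappa<\frac1{1000}$ implies $\Theta<\frac56$.
3. We have $\Theta=\frac12$ if and only if the Lindelöf hypothesis holds and $N(d)=o(\log d)$.

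Thus the order $\log d$ cannot be lowered without proving a bound on $\Theta$ stronger than any known to us. We do not obtain a new zero-free region, since Theorem 3 needs shifts smaller than those Theorem 2 supplies.

### Method

Our argument resembles the strategy by which Gu, Liu and Xie [7] prove inequalities for Boros–Moll coefficients. They write an interpolating function as a Gamma factor times an integral. They show that a logarithmic derivative of the integral is dominated by the polygamma term, and then integrate the resulting sign.

We work with one half $E$ of Cauchy's integral for $F^{(m)}$. A nonreal zero forces $|E(x)|=|E(-x)|$ for some $x>0$, while the digamma term makes $\log|E|$ strictly increasing. Our weights are complex, so we use Cauchy estimates, whereas [7] uses cumulant inequalities.

Splitting into two conjugate halves goes back to Hermite and Biehler; see [3, 9] for its use with $\xi$. The chains in Section 2 are a classical device, used for example in [10]. The passage from zeros of derivatives to Jensen polynomials follows [2, 11].

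## 2. Preliminaries

We use three known results.

**(A)** (Obreschkoff and Chasse; see [2, Theorem 3.6] or [11, Theorem 3 and the proof of Theorem 1].) If every zero of $F^{(n)}$ satisfies $|\operatorname{Im}w|\le\delta|w|$, then $J^{d,n}$ is hyperbolic for $d\le\delta^{-2}$.

**(B)** ([15].) Every zero of $\zeta$ with $0<\operatorname{Im}\rho\le3\cdot10^{12}$ has real part $\frac12$.

**(C)** ([16, §5.1] and the Phragmén–Lindelöf principle.) The function $\mu$ is continuous, convex and nonincreasing, and $\mu(\frac12-x)=\mu(\frac12+x)+x$. The bound $\zeta(\sigma+it)\ll t^{\mu(\sigma)+\varepsilon}$ is uniform for $\sigma$ in compact sets.

### Chains of nonreal zeros

A *chain of length $n$* is a sequence $w_k=a_k+ib_k$, $0\le k\le n$, with $F^{(k)}(w_k)=0$, $b_k>0$, and

$$(a_{k+1}-a_k)^2+b_{k+1}^2\le b_k^2\qquad(0\le k<n).$$

Its first term is $w_0=(\rho-\frac12)^2$ for a zero $\rho=\beta+it$ with $\frac12<\beta<1$. By (B), $t>3\cdot10^{12}$. We call $t$ the *height* of the chain.

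**Lemma 5.** Every zero of $F^{(n)}$ in the upper half-plane is the last term of a chain of length $n$. In a chain of height $t$, every term with $k\le t$ has the form

$$w_k=-T^2+2iTx,\qquad |T/t-1|\le10^{-6},\quad 0<x<0.51.\tag{2}$$

In particular, $|\operatorname{Im}w_k|\le(2/t)|w_k|$ and $|w_k|\ge t^2/2$.

*Proof.* The function $f=F^{(k)}$ is transcendental of order less than one. Hence $f'/f(w)=\sum_\omega(w-\omega)^{-1}$, summed over its infinitely many zeros.

Suppose that $f'(w)=0$ and $\operatorname{Im}w>0$. If $f(w)=0$, take $w$ as its own predecessor. Otherwise $\operatorname{Im}(f'/f)(w)=0$. Each real zero contributes negatively to this imaginary part, and a pair $a\pm ib$ with $b>0$ contributes

$$\frac{2\operatorname{Im}w\,(b^2-|w-a|^2)}{|(w-a)^2+b^2|^2}.$$

So $|w-a|\le b$ for some pair, and $a+ib$ is a predecessor. Iterating gives the chain.

In any chain, $b_k\le b_0<t$ and $\sum_j(a_{j+1}-a_j)^2\le b_0^2$. For $k\le t$, the Cauchy–Schwarz inequality gives

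$$|a_k+t^2|\le t\sqrt k+\tfrac14\le10^{-6}t^2 .$$

Take $T=\sqrt{-a_k}$ and $x=b_k/(2T)$. ∎

### Local coordinates

For large $T$, put

$$g(z)=\frac{F(-T^2+2iTz)}{|H(\frac12+iT)|}.$$

This entire function is *symmetric*, by which we mean $g(-\bar z)=\overline{g(z)}$. Real values of $-T^2+2iTz$ correspond to imaginary $z$.

For $|z|\le T/4$ we have $F(-T^2+2iTz)=\xi(s(z))$, where

$$s(z)=\tfrac12+iT\sqrt{1-2iz/T},\qquad |s(z)-\tfrac12-iT-z|\le|z|^2/T.\tag{3}$$

The formula $\frac{\Gamma'}{\Gamma}(v)=\log v-\frac1{2v}+\int_0^\infty\frac{\{u\}-1/2}{(u+v)^2}\,du$ gives

$$\left|\frac{H'}{H}(s)-\frac12\log\frac s{2\pi}\right|\le\frac5{\operatorname{Im}s}\qquad(\operatorname{Im}s>0).\tag{4}$$

### Half of Cauchy's integral

For a symmetric entire function $f$, an integer $m\ge1$ and $R>0$, define the entire function

$$E(z)=\frac{m!}{2\pi R^m}\int_{-\pi/2}^{\pi/2}f(z+Re^{i\theta})e^{-im\theta}\,d\theta.\tag{5}$$

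Substituting $\theta\mapsto\pi-\theta$ in the other half of Cauchy's integral gives

$$f^{(m)}(z)=E(z)+(-1)^m\overline{E(-\bar z)}.\tag{6}$$

So if $x$ is real and $f^{(m)}(x)=0$, then $|E(x)|=|E(-x)|$.

We also use the $2\pi$-periodic kernel

$$K_m(\theta)=\frac{m!}{2\pi m^m}\exp\big(m(e^{i\theta}-i\theta)\big).$$

Expanding the exponential gives

$$\int_{-\pi}^{\pi}K_m(\theta)e^{ij\theta}\,d\theta=\prod_{k=0}^{j-1}\Big(1-\frac km\Big)\qquad(j\ge0).\tag{7}$$

We have $m!\le\sqrt{2\pi m}\,(m/e)^me^{1/12}$, and $1-\cos\theta\ge2\theta^2/\pi^2$ for $|\theta|\le\pi$. On that interval, therefore,

$$|K_m(\theta)|\le\sqrt m\,e^{-m(1-\cos\theta)}\le\sqrt m\,e^{-m\theta^2/5},\qquad\int_{-\pi}^\pi|K_m|\le\frac\pi2e^{1/12}<2.\tag{8}$$

## 3. The explicit bound

**Proposition 6.** Let $T\ge10^{12}$, and let $m$ be an integer with $|m-5\log T|\le2$. Then $g^{(m)}(x)\ne0$ for $0<x\le0.6$.

*Proof.* Put

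$$\Lambda=\frac12\log\frac T{2\pi}+\frac{i\pi}4,\qquad\alpha=\arg\Lambda,\qquad R=\frac m{|\Lambda|}.$$

Then $\operatorname{Re}\Lambda>12.8$, $0<\alpha<0.062$ and $10\le R\le11$.

By (4), $|H'/H(s)-\Lambda|\le13/T$ when $|s-iT|\le13$. Together with (3), this shows that for $|z|\le12$,

$$g(z)=c\,e^{\Lambda z}Z(z),\qquad Z(z)=\zeta(s(z))e^{\eta(z)},$$

where $c$ is a constant of modulus one and $|\eta(z)|\le(169+144|\Lambda|)/T<10^{-8}$.

On this disc we claim that

$$|Z(z)-1|\le0.21\quad(\operatorname{Re}z\ge3),\qquad |Z(z)-1|\le T^2\quad(\operatorname{Re}z\ge-1).\tag{9}$$

The first bound follows from $\zeta(3)<1.203$. If $\operatorname{Re}z\ge0$, then $\operatorname{Re}s(z)\ge0.49$, and the elementary estimate $|\zeta(s)|\le|s/(s-1)|+|s|/\operatorname{Re}s$ gives $|Z(z)|\le3T$. If $-1\le\operatorname{Re}z\le0$, symmetry gives

$$|Z(z)|\le e^{2\operatorname{Re}\Lambda}|Z(-\bar z)|\le T^2/2.$$

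This proves (9).

Take $f=g$ in (5). Since $\Lambda R=me^{i\alpha}$, for $|z|\le1$ we obtain the factorization

$$E(z)=c\,\Lambda^me^{\Lambda z}M(z),\qquad M(z)=\int_{-\pi/2}^{\pi/2}K_m(\theta+\alpha)\,Z(z+Re^{i\theta})\,d\theta .$$

On the arc $|\theta+\alpha|\le\pi/3$ we have $\cos\theta>0.44$, so $\operatorname{Re}(z+Re^{i\theta})>3$. On the rest of the circle, $|K_m(\theta+\alpha)|\le\sqrt m\,e^{-m/2}$. The integral of $K_m$ over a period is $1$, so (8) and (9) give

$$|M(z)-1|\le0.42+2\pi\sqrt m\,e^{-m/2}T^2<\tfrac12\qquad(|z|\le1).$$

Here we used $e^{-m/2}\le eT^{-5/2}$.

For $-0.6\le x\le0.6$, Cauchy's estimate now gives $|M'(x)|\le1.25$, and $|M(x)|>\frac12$. Hence

$$\frac d{dx}\log|E(x)|=\operatorname{Re}\Lambda+\operatorname{Re}\frac{M'(x)}{M(x)}\ge12.8-2.5>0.$$

Thus $|E(x)|>|E(-x)|$ for $0<x\le0.6$, and (6) completes the proof. ∎

**Proof of Theorem 1.** Consider a chain of height $t$ and length $n$, and put $m=\lceil5\log t\rceil$. If $n\ge m$, then (2) applied to $w_m$ contradicts Proposition 6. Hence every chain satisfies

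$$n<5\log t.\tag{10}$$

In particular, (2) applies to every term of every chain.

Let $w$ be a nonreal zero of $F^{(n)}$. Then $w$ or $\bar w$ ends a chain of some height $t>e^{n/5}$. Therefore $|w|>\frac12e^{2n/5}$ and $|\operatorname{Im}w|\le(2/t)|w|$. If $n\ge3\log d$, then

$$(t/2)^2\ge t^{5/3}>e^{n/3}\ge d.$$

So (A) applies with $\delta=d^{-1/2}$. ∎

## 4. The asymptotic constant

From now on $T\to\infty$ along an arbitrary sequence, and functions may depend on $T$. Put

$$\lambda=\tfrac12\log T,\qquad\Delta=\Theta-\tfrac12,\qquad h(x)=x+2\mu(\tfrac12+x).$$

By (C), $h$ is even, convex and continuous.

Let $f=f_T$ be entire. For a continuous function $\varphi$ on $\mathbb R$, write $f\preceq\varphi$ if

$$|f(z)|\le\exp\big(\lambda(\varphi(\operatorname{Re}z)+o(1))\big)$$

locally uniformly in $\mathbb C$. Call $f$ *$\Gamma$-like* on a right half-plane $\Omega$ if $\lambda^{-1}\log|f(z)|\to\operatorname{Re}z$ locally uniformly on $\Omega$.

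If $f$ is $\Gamma$-like on $\Omega$, the Borel–Carathéodory inequality shows that on each closed disc in $\Omega$,

$$f(z)=c\exp\big(\lambda(z+\epsilon_T(z))\big),\qquad \frac{f'}{f}(z)=\lambda(1+o(1)),\tag{11}$$

where $|c|=1$ and $\epsilon_T$ is holomorphic and tends to zero uniformly.

**Lemma 7.** Suppose that $\lambda^{-1}\log|f|$ is locally uniformly bounded above, and that each compact subset of a right half-plane $\Omega$ is eventually free of zeros of $f$. If $f$ is $\Gamma$-like on some right half-plane, then it is $\Gamma$-like on $\Omega$.

*Proof.* The functions $\lambda^{-1}\log|f|$ are eventually harmonic near each compact subset of $\Omega$. By Harnack's theorem, every subsequence has a further subsequence converging locally uniformly to a harmonic function or to $-\infty$. The limit equals $\operatorname{Re}z$ on an open set, and hence on all of $\Omega$. ∎

The next lemma is a form of Littlewood's classical argument.

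**Lemma 8.** We have $g\preceq h$, and $g$ is $\Gamma$-like on $\operatorname{Re}z>\Delta$. Moreover, $\mu(\sigma)=0$ for $\sigma\ge\Theta$. Consequently $h(x)=x$ for $x\ge\Delta$, and $h(x)\le\max(|x|,\Delta)$ for all $x$.

*Proof.* By (3) and (4), $|g(z)|=e^{\lambda\operatorname{Re}z+O(1)}|\zeta(s(z))|$ on compact sets. So $g\preceq h$ by (C), and $g$ is $\Gamma$-like on $\operatorname{Re}z>\frac12$ by the Euler product. The definition of $\Theta$ and Lemma 7 extend this to $\operatorname{Re}z>\Delta$.

Since the sequence of $T$ is arbitrary, $|\zeta(\sigma+iT)|=T^{o(1)}$ for every $\sigma>\Theta$. The remaining claims follow from continuity of $\mu$ and from evenness and convexity of $h$. ∎

**Lemma 9.** Let $\phi_T\to\phi$ uniformly on a complex disc centred at $v_0\in\mathbb R$, with each $\phi_T$ holomorphic. Suppose that $\phi'(v_0)=0$ and $\phi''(v_0)=-c<0$. Then, for every sufficiently small fixed $\delta>0$,

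$$\left|\int_{v_0-\delta}^{v_0+\delta}e^{\lambda\phi_T(v)}\,dv\right|=\exp\big(\lambda(\operatorname{Re}\phi(v_0)+o(1))\big).$$

*Proof.* Choose $\delta$ so that $|\phi''+c|<c/2$ on $|v-v_0|\le2\delta$. The same bound eventually holds for $\phi_T$. By Hurwitz's theorem, $\phi_T'$ has a zero $v_T\to v_0$. For real $|u|\le\delta$,

$$\operatorname{Re}\big(\phi_T(v_T+u)-\phi_T(v_T)\big)\le-cu^2/4.$$

Move the path of integration to $v_T+[-\delta,\delta]$. The two connecting segments contribute at most $\exp(\lambda(\operatorname{Re}\phi(v_0)-c\delta^2/4+o(1)))$. On the new segment substitute $u=\tau/\sqrt\lambda$. By dominated convergence, its contribution is $(1+o(1))e^{\lambda\phi_T(v_T)}\sqrt{2\pi/(c\lambda)}$. ∎

**Proposition 10.** Let $f$ be symmetric, satisfy $f\preceq h$, and be $\Gamma$-like on $\operatorname{Re}z>\Delta$. Let $m/\lambda\to r>0$, and put $q=\lambda^{-m}f^{(m)}$.

(a) The functions $\lambda^{-1}\log|q|$ are locally uniformly bounded above, and $q$ is $\Gamma$-like on $\operatorname{Re}z>\Delta$.

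(b) If $r>\Delta$, then eventually $q$ has no zero in the interval $(0,1]$.

*Proof.* Take $R=r$ in (5), and put $\mathcal E=\lambda^{-m}E$. Stirling's formula gives $m!/(\lambda r)^m=e^{-\lambda(r+o(1))}$. If $\operatorname{Re}z=x$, the real parts on the half-circle lie in $[x,x+r]$. By Lemma 8,

$$\mathcal E\preceq\varphi,\qquad\varphi(x)=\max(\Delta,|x|,|x+r|)-r.\tag{12}$$

With (6), this gives the upper bound in (a). Note also that

$$\varphi(-x)<x\qquad\text{for }x>\max(0,\Delta-r).\tag{13}$$

We claim that $\mathcal E$ is $\Gamma$-like on $\operatorname{Re}z>x_0$, where $x_0=\max(\Delta-r,-r/2)$. It suffices to evaluate $\mathcal E(z_T)$ along any subsequence on which $z_T\to z$ with $x=\operatorname{Re}z>x_0$.

Since $x+r>\Delta$, formula (11) holds near $z+r$. So Lemma 9 applies at $\theta=0$ with

$$\phi(\theta)=z+re^{i\theta}-ir\theta.$$

The integral over $|\theta|\le\delta$ therefore has modulus $e^{\lambda(x+r+o(1))}$. On the rest of the half-circle, the real parts lie within $o(1)$ of $[x,x+r\cos\delta]$. On this interval $h<x+r$, because $x>x_0$. This part is exponentially smaller, and the claim follows.

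The claim, together with (6), (12) and (13), proves (a).

If $r>\Delta$, then $x_0<0$. Put $x_1=\min(1,|x_0|/2)$. By (11) applied to $\mathcal E$, the function $\log|\mathcal E|$ is eventually strictly increasing on $[-x_1,x_1]$. Hence $|\mathcal E(x)|>|\mathcal E(-x)|$ for $0<x\le x_1$. For $x_1\le x\le1$, the same inequality follows from the claim, (12) and (13). Now (6) proves (b). ∎

**Proof of Theorem 2.** Fix $r>\Delta$. Suppose there were chains of heights $t\to\infty$ and lengths at least $m=\lceil\frac r2\log t\rceil$. Applying (2) to $w_m$ would give a zero of $g^{(m)}$ in $(0,1]$, with $m/\lambda\to r$. This contradicts Lemma 8 and Proposition 10(b).

So every chain of sufficiently large height $t$ has length less than $\frac r2\log t$. By (10), the remaining chains have bounded length.

Consequently, for large $n$, every chain of length $n$ has height greater than $e^{2n/r}$. By Lemma 5 and (A), $J^{d,n}$ is then hyperbolic for $d\le\frac14e^{4n/r}$. Thus

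$$N(d)\le\frac r4\log d+O_r(1).$$

Letting $r$ decrease to $\Delta$ gives $\kappa\le\Delta/4=(2\Theta-1)/8$. ∎

## 5. The converse

We first show that a Jensen polynomial of degree slightly above $T^2$ approximates $F$ near $-T^2$. For an integer $D\ge1$, put

$$P(w)=J^{D,0}(w/D),\qquad p(z)=\frac{P(-T^2+2iTz)}{|H(\frac12+iT)|}.$$

**Lemma 11.** If $B>2$ is fixed and $D\ge T^B$, then $p-g\preceq h-2(B-2)$.

*Proof.* We begin with the crude bound

$$|g(z)|\le\exp\big(C\lambda(1+|z|)\big)\qquad(|z|\le4T).\tag{14}$$

If $|z|\le T/4$, then $s=s(z)$ satisfies $|s-\frac12-iT|\le\frac54|z|\le T/3$. Since $|\xi(s)|=|\xi(1-\bar s)|$, we may assume $\operatorname{Re}s\ge\frac12$. Then $\zeta(s)\ll T$, and $H'/H=O(\lambda)$ throughout that disc by (4). This gives (14) in this range. If $T/4\le|z|\le4T$, use instead $|H(\frac12+iT)|\ge e^{-T}$ and the standard bound $\log|\xi(s)|\le C T\log T$ for $|s|\le4T$.

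By (7),

$$P(w)=\int_{-\pi}^\pi K_D(\theta)F(we^{i\theta})\,d\theta.$$

This is a form of the Cauchy integral also used in [13]. Let $z$ lie in a fixed compact set, and put

$$w=-T^2+2iTz,\qquad z_\theta=z+\frac{w(e^{i\theta}-1)}{2iT}.$$

Then $we^{i\theta}=-T^2+2iTz_\theta$, and $|z_\theta-z|\le T|\theta|$ for large $T$. The cases $j=0,1$ of (7) give

$$p(z)-g(z)=\int_{-\pi}^\pi K_D(\theta)\big[g(z_\theta)-g(z)-g'(z)(z_\theta-z)\big]\,d\theta.$$

Put $\varepsilon=(B-2)/4$ and $\theta_0=T^{-1-\varepsilon}$.

Suppose first that $|\theta|\le\theta_0$, so that $z_\theta-z=o(1)$. Cauchy's estimate on discs of radius $1/\lambda$ gives $g''\preceq h$. Hence the bracket has modulus at most $T^2\theta^2e^{\lambda(h(\operatorname{Re}z)+o(1))}$. By (8), $\int\theta^2|K_D|\ll1/D$. Since $T^2/D\le e^{-2(B-2)\lambda}$, this range satisfies the required bound.

Now suppose that $|\theta|>\theta_0$. By (14), the bracket has modulus at most $\exp(C'\lambda T^{1+\varepsilon}|\theta|)$. This is eventually at most $e^{D\theta^2/10}$, because $D|\theta|\ge T^{1+3\varepsilon}$. By (8), this range contributes

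$$O\big(e^{-D\theta_0^2/20}\big)=O\big(e^{-T^{2\varepsilon}/20}\big),$$

which is smaller than every power of $T$. ∎

**Proof of Theorem 3.** Suppose that no such $t_0$ exists. Then there are zeros $\frac12+y_t+it$ with $t\to\infty$ and $y_t\ge y$, and hyperbolic polynomials $J^{d,n}$ with

$$d\ge t^B,\qquad n\le\frac r2\log t.$$

Pass to a subsequence on which $y_t$ converges. The hypotheses of the theorem remain true when $y$ is increased, so we may assume that $y_t\to y$. Put

$$T=\sqrt{t^2-y_t^2},\qquad z_T=\frac{y_tt}{T},\qquad D=d+n,\qquad m=\Big\lceil\frac r2\log t\Big\rceil.$$

Then $(y_t+it)^2=-T^2+2iTz_T$, so $g(z_T)=0$. Also $z_T\to y$, $D\ge T^B$ and $m/\lambda\to r$. Lemma 11 gives

$$\limsup\lambda^{-1}\log|p(z_T)|\le h(y)-2(B-2)<y.\tag{15}$$

We will contradict this.

*Step 1: the $m$-th derivative is $\Gamma$-like up to the imaginary axis.* The function $p$ is symmetric. By Lemmas 8 and 11, $p\preceq h$ and $p$ is $\Gamma$-like on $\operatorname{Re}z>\Delta$. So Proposition 10(a) applies to $q=\lambda^{-m}p^{(m)}$.

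The polynomial $P^{(n)}(w)$ is a positive multiple of $J^{d,n}(w/D)$. Since $n\le m<D$, Rolle's theorem shows that $P^{(m)}$ is hyperbolic. Thus every zero of $q$ lies on the imaginary axis. By Lemma 7, $q$ is $\Gamma$-like on $\operatorname{Re}z>0$.

*Step 2: integrate $m$ times.* Condition (1) says that $h(r)+r\log(y/r)<y$. Choose $a>0$ so small that

$$a+r<y,\qquad h(a+r)+r\log(y/r)<y.\tag{16}$$

Put $Y=z_T-a$. Then $Y\to y-a\in(r,y)$. Taylor's formula gives

$$p(z_T)=\sum_{k<m}\frac{p^{(k)}(a)}{k!}Y^k+\frac{\lambda^m}{(m-1)!}\int_0^Yq(z_T-v)\,v^{m-1}\,dv.\tag{17}$$

By Cauchy's estimate on $|z-a|=r$, the sum has modulus at most

$$m\,(y/r)^m\exp\big(\lambda(h(a+r)+o(1))\big).$$

By (16), this is exponentially smaller than $e^{\lambda y}$.

For the integral, Step 1 and (11) allow us to apply Lemma 9 at $v_0=r$ with

$$\phi(v)=y-v+r\log v.$$

The range $|v-r|\le\delta$ therefore contributes a term of modulus $e^{\lambda(\phi(r)+o(1))}$.

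On all of $[0,Y]$, Step 1 gives $|q(z_T-v)|=e^{\lambda(y-v+o(1))}$ uniformly. The function $e^{-\lambda v}v^{m-1}$ is unimodal, with its maximum at $(m-1)/\lambda\to r$. So the remaining range contributes at most

$$\exp\big(\lambda(\max\{\phi(r-\delta),\phi(r+\delta)\}+o(1))\big),$$

which is exponentially smaller.

Finally, $\lambda^m/(m-1)!=e^{\lambda(r-r\log r+o(1))}$ and $\phi(r)=y-r+r\log r$. Hence (17) gives $|p(z_T)|=e^{\lambda(y+o(1))}$. This contradicts (15). ∎

**Proof of Corollary 4.** We first show that, for $0<r<\Delta$,

$$\Delta-r-r\log(\Delta/r)>2\mu(\tfrac12+r)\quad\Longrightarrow\quad\kappa\ge r/4.\tag{18}$$

Fix $B>2$. Since $\mu(\Theta)=0$ by Lemma 8, the hypotheses of Theorem 3 hold for all $y<\Delta$ close enough to $\Delta$. For such $y$ there are zeros with $\beta\ge\frac12+y$ and arbitrarily large ordinates $t$. By Theorem 3, $J^{d,n}$ is not hyperbolic for $d=\lceil t^B\rceil$ and $n=\lfloor\frac r2\log t\rfloor$. Thus $\kappa\ge r/(2B)$. Letting $B$ decrease to $2$ proves (18).

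1. If $\Delta=0$, Theorem 2 gives $\kappa=0$. Otherwise, under the Lindelöf hypothesis, the premise of (18) holds for every $r\in(0,\Delta)$, because $\log u<u-1$ for $u>1$. Hence $\kappa\ge\Delta/4$, and Theorem 2 gives equality.

2. If $\Delta>\frac{13}{42}$, Bourgain's bound shows that the premise of (18) holds for small $r$, so $\kappa>0$. Thus $\kappa=0$ forces $\Theta\le\frac12+\frac{13}{42}=\frac{17}{21}$. If $\Delta\ge\frac13$, the premise holds with $r=\frac1{250}$, so $\kappa\ge\frac1{1000}$.

3. If $\Theta=\frac12$, then $\mu(\frac12)=0$ by Lemma 8, and $\kappa=0$ by Theorem 2. The reverse implication follows from part 1. ∎

## References

[1] J. Bourgain, Decoupling, exponential sums and the Riemann zeta function, *J. Amer. Math. Soc.* 30 (2017), 205–224.

[2] M. Chasse, Laguerre multiplier sequences and sector properties of entire functions, *Complex Var. Elliptic Equ.* 58 (2013), 875–885.

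[3] J. B. Conrey, Zeros of derivatives of Riemann's ξ-function on the critical line, *J. Number Theory* 16 (1983), 49–74.

[4] D. W. Farmer, Jensen polynomials are not a plausible route to proving the Riemann Hypothesis, arXiv:2008.07206.

[5] M. Griffin, K. Ono, L. Rolen and D. Zagier, Jensen polynomials for the Riemann zeta function and other sequences, *Proc. Natl. Acad. Sci. USA* 116 (2019), 11103–11110.

[6] M. Griffin, K. Ono, L. Rolen, J. Thorner, Z. Tripp and I. Wagner, Jensen polynomials for the Riemann xi-function, *Adv. Math.* 397 (2022), 108186; arXiv:1910.01227.

[7] C. C. Y. Gu, Y. Liu and M. H. Y. Xie, Inequalities for higher-order logarithmic differences of Boros–Moll coefficients, arXiv:2610.25381.

[8] J. Holland, A new hyperbolicity wedge and a joint semicircle limit for Jensen polynomials of Riemann's ξ-function, arXiv:2608.08682.

[9] H. Ki, Y.-O. Kim and J. Lee, On the de Bruijn–Newman constant, *Adv. Math.* 222 (2009), 281–306.

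[10] Y.-O. Kim, Critical points of real entire functions and a conjecture of Pólya, *Proc. Amer. Math. Soc.* 124 (1996), 819–830.

[11] Y.-O. Kim and J. Lee, A note on the zeros of Jensen polynomials, arXiv:2105.05386.

[12] B. Liu, Improved zero-free half-planes for the quasi-Riemann hypothesis, arXiv:2610.12234.

[13] K. Ono, An asymptotic Jensen–Pólya criterion for GRH, arXiv:2610.38870.

[14] OpenAI, The quasi-Riemann hypothesis: a zero-free half-plane Re s > 7/8, preprint (2026), github.com/openai/math.

[15] D. Platt and T. Trudgian, The Riemann hypothesis is true up to $3\cdot10^{12}$, *Bull. London Math. Soc.* 53 (2021), 792–797.

[16] E. C. Titchmarsh, *The Theory of the Riemann Zeta-Function*, 2nd ed., Oxford University Press, 1986.
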